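\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Lo}{\Lambda_\circ}
\newcommand{\Lb}{\overline\Lambda}
\newcommand{\Bd}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Level-1 large deviations for Markov chains on discrete state spaces:
rigidity and volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
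Every Markov chain on a countable set satisfies the weak level-2 large deviation principle (LDP), but the time averages of a bounded observable may satisfy no LDP at all. We characterize the chains for which this never happens. With no assumption of irreducibility or exponential tightness, the level-1 LDP holds for all bounded observables if and only if their scaled cumulant generating functions exist as limits. These limits are then computed on closed loops, and the rate functions, which may be nonconvex, are obtained from the level-2 rate function by contraction. For elliptic reversible chains the criterion is geometric: the reversible measure must grow subexponentially. In particular, Cram\'er's theorem holds for all bounded observables of the simple random walk on a finitely generated group exactly when the group has subexponential growth. We also show that an irreducible elliptic chain on an infinite set never satisfies the full level-2 LDP.
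\end{abstract}

\tableofcontents

\section{Introduction}

Throughout this paper, $X=(X_n)_{n\geq1}$ is a Markov chain on a countable set $S$, with kernel $p$ and initial law $\beta$. For a bounded observable $f:S\to\R^d$, we consider
\[
A_nf=\frac1n\sum_{i=1}^nf(X_i),\qquad L_n=\frac1n\sum_{i=1}^n\delta_{X_i}.
\]
An LDP for $(A_nf)$ is said to be of \emph{level 1}, and an LDP for $(L_n)$ of \emph{level 2}.

At level 2, the theory begun by Donsker and Varadhan \cite{DV} has reached a definitive form: the \emph{weak} LDP holds for every $p$ and every $\beta$. This was proved by Jiang and Wu \cite{JW}. Daures \cite{Dau} gave a subadditive proof and a complete identification of the rate function, and later treated chains on Euclidean spaces \cite{Dau2}.

Level 1 is the setting of Cram\'er's theorem and of most applications, and there the picture is different. Bryc and Dembo \cite{BD} built a positive recurrent chain and a bounded $f$ for which $(A_nf)$ satisfies no LDP. Earlier, Baxter, Jain and Varadhan \cite{BJV} had found simple chains for which the level-2 LDP is not full. In view of such examples, it is observed in \cite[Section~1]{Dau} that, without exponential tightness, both questions appear to hinge on delicate features of the chain.

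What is known in general concerns irreducible chains. A lower bound always holds, with a rate function built from paths that return to their starting point \cite{NN,dAN,LW}. An upper bound always holds, with a rate function built from all paths. The LDP follows when the two agree; see \cite{dA}. This does not say when they agree, or what happens otherwise. Disagreement is not in itself an obstruction to the LDP: for the walk on a regular tree of degree three, the two bounds disagree for $f=0$. See also \cite{Fat} for a recent LDP on a compactification of $\mathbb Z$.

In this paper, we characterize the chains that satisfy the level-1 LDP for all bounded observables. The characterization has two parts.

The first is a rigidity theorem, valid for every chain (Theorem~\ref{thm:main}). If the scaled cumulant generating function (SCGF) exists as a limit for all bounded observables, then it must be the one given by returning paths, and the LDP follows. Unlike the G\"artner--Ellis theorem, this requires no differentiability and covers nonconvex rate functions, which are known to occur for reducible chains \cite{Din,Dau}. Any other behaviour of the SCGF is destroyed by arbitrarily small perturbations of the observable (Theorem~\ref{thm:unstable}). The proof combines a slicing of trajectories, inspired by \cite{Dau}, with a gliding hump argument of the kind used for Schur's theorem on $\ell^1$.

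The second part is geometric (Theorem~\ref{thm:growth}). For elliptic reversible chains, the property is equivalent to subexponential growth of the reversible measure. Sufficiency rests on a familiar estimate, which underlies the results of Sturm \cite{Stu} and of Bauer, Hua and Keller \cite{BHK} on the $\ell^p$-independence of spectra. Necessity is the new statement. It applies to amenable and even to recurrent graphs, where no obstruction is visible at $f=0$, and it gives a converse to those spectral results. We complete the picture for elliptic chains by deciding when the level-2 LDP is full (Theorem~\ref{thm:full}).

The rest of this section contains the statements. Section~\ref{sec:rigid} proves the rigidity of the SCGF, and Section~\ref{sec:rate} derives the LDP and its rate function. Section~\ref{sec:growth} deals with reversible chains and Section~\ref{sec:full} with the full level-2 LDP. Examples are gathered in Appendix~\ref{sec:ex}.

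\subsection{Definitions and main results}

A sequence $(Y_n)$ of random variables in a Polish space satisfies the \emph{weak LDP} with lower semicontinuous rate function $I$ if
\[
\liminf_{n\to\infty}\frac1n\log\PP(Y_n\in O)\geq-\inf_OI,\qquad
\limsup_{n\to\infty}\frac1n\log\PP(Y_n\in F)\leq-\inf_FI
\]
for all open $O$ and all compact $F$. The LDP is \emph{full} if the second bound holds for all closed $F$. The rate function is unique. For the bounded sequence $(A_nf)$, the weak and full LDPs are the same. The set $\mathcal P(S)$ of probability measures carries the total variation topology, and $\langle\mu,f\rangle=\sum_x\mu(x)f(x)$.

We delete the states that $X$ almost surely never visits, so that \emph{every state is reachable from $\beta$}. Write $x\leadsto y$ if $p^l(x,y)>0$ for some $l\geq1$. A \emph{class} is a maximal nonempty set $C$ such that $x\leadsto y$ for all $x,y\in C$. Some states may belong to no class. A family of classes is \emph{ordered} if $\leadsto$ orders it totally, and $\mu\in\mathcal P(S)$ is \emph{admissible} if it is carried by the union of an ordered family. The Donsker--Varadhan entropy is the convex function
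\[
J(\mu)=\sup_u\Big\langle\mu,\log\frac u{pu}\Big\rangle,\qquad pu(x)=\sum_yp(x,y)u(y),
\]
where $u$ ranges over positive functions bounded away from $0$ and $\infty$. We use the following known result.

\begin{theorem}[{\cite{JW}, \cite[Theorem~1.4]{Dau}}]\label{thm:weak}
The sequence $(L_n)$ satisfies the weak LDP. Its rate function $I$ equals $J$ on admissible measures and $+\infty$ elsewhere.
\end{theorem}

For bounded $f:S\to\R^d$, let $I_f$ be the lower semicontinuous contraction of $I$:
\begin{equation}\label{eq:If}
I_f(a)=\lim_{\delta\to0}\ \inf\{I(\mu):|\langle\mu,f\rangle-a|<\delta\}.
\end{equation}
Let $\Bd$ be the space of bounded functions $S\to\R$, with the supremum norm $\|\cdot\|$, and let $\Bd_M=\{f:\|f\|\leq M\}$. For $f\in\Bd$, set $p_f(x,y)=e^{f(x)}p(x,y)$ and
\[
Z_n(f)=\EE\big[e^{nA_nf}\big]=\langle\beta,p_f^n1\rangle,\qquad
\Lambda_n(f)=\frac1n\log Z_n(f),\qquad
\Lb(f)=\limsup_{n\to\infty}\Lambda_n(f).
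\]
The \emph{loop pressure} of $f$ is\footnote{For an irreducible chain, $e^{-\Lo(f)}$ is the convergence parameter of $p_f$ in the sense of Vere-Jones \cite{VJ}. The loop pressure plays the role of the truncated SCGF of \cite{Dau}.}
\[
\Lo(f)=\sup_{x\in S,\ l\geq1}\frac1l\log p_f^l(x,x)\in[-\infty,\infty).
\]

\begin{theorem}[Level-1 LDP]\label{thm:main}
For any $p$ and $\beta$, the following properties are equivalent.
\begin{enumerate}
\item\label{i:ldp} For every $f\in\Bd$, the sequence $(A_nf)$ satisfies the LDP with some rate function.
\item\label{i:lim} For every $f\in\Bd$, the sequence $(\Lambda_n(f))$ converges.
\item\label{i:loop} For every $f\in\Bd$, we have $\Lambda_n(f)\to\Lo(f)$.
\item\label{i:unif} For all $M,\eps>0$, there is $c<\infty$ such that $Z_n(f)\leq c\,e^{n(\Lo(f)+\eps)}$ for all $n\geq1$ and $f\in\Bd_M$.
\item\label{i:rate} For every $d$ and every bounded $f:S\to\R^d$, the sequence $(A_nf)$ satisfies the full LDP with the good rate function $I_f$.
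\end{enumerate}
\end{theorem}

\begin{definition}
A chain has the \emph{Cram\'er property} if it satisfies these conditions.
\end{definition}

\begin{remark}[A Lyapunov criterion]\label{rem:lyap}
Property~\ref{i:unif} is equivalent to the following: for all $M,\eps>0$, there is $c<\infty$ such that each $f\in\Bd_M$ admits a function $w$ with
\begin{equation}\label{eq:lyap}
w\geq1,\qquad p_fw\leq e^{\Lo(f)+\eps}w,\qquad\langle\beta,w\rangle\leq c.
\end{equation}
Indeed, \eqref{eq:lyap} gives $Z_n(f)\leq\langle\beta,p_f^nw\rangle\leq c\,e^{n(\Lo(f)+\eps)}$. Conversely, apply Property~\ref{i:unif} with $\eps/2$ and take $w=\sum_{n\geq0}e^{-n(\Lo(f)+\eps)}p_f^n1$.
\end{remark}

The next result concerns a single observable.

\begin{theorem}[Instability]\label{thm:unstable}
Let $f\in\Bd$ satisfy $\Lb(f)>\Lo(f)$, and let $\eta>0$. There is a set $D\subseteq S$ such that the level-1 LDP fails for every observable in a uniform neighbourhood of $f-\eta\one_D$.
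\end{theorem}

We call the chain \emph{elliptic} if there is $\kappa>0$ such that $p(x,y)>0$ implies $p(x,y)\geq\kappa$ and $p(y,x)\geq\kappa$. Its transition graph is then undirected and has bounded degree, and we write $B(x,n)$ for the balls of this graph. The chain is \emph{reversible} with respect to $\pi:S\to(0,\infty)$ if $\pi(x)p(x,y)=\pi(y)p(y,x)$ for all $x,y$. The measure $\pi$ may be infinite. The simple random walk on a graph of bounded degree is elliptic and reversible.

\begin{theorem}[Volume growth]\label{thm:growth}
Let the chain be irreducible, elliptic and reversible with respect to $\pi$. Let $\beta$ have finite support and let $o\in S$. The Cram\'er property holds if and only if
\[
\lim_{n\to\infty}\frac1n\log\pi(B(o,n))=0.
\]
\end{theorem}

\begin{corollary}\label{cor:group}
Consider a random walk on a group $G$ whose step law is symmetric, finitely supported and generates $G$. Let $\beta$ be arbitrary. The following are equivalent:
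\begin{enumerate}
\item[(a)] $G$ has subexponential growth;
\item[(b)] the walk has the Cram\'er property;
\item[(c)] for every bounded $f:G\to\R$, the operator $p_f$ has the same spectral radius on $\ell^2(G)$ and on $\ell^\infty(G)$.
\end{enumerate}
\end{corollary}

By Kesten's theorem \cite{Kes}, $G$ is amenable exactly when (c) holds for $f=0$. Corollary~\ref{cor:group} is thus a criterion of the same type for subexponential growth.

By Varadhan's lemma, the full level-2 LDP implies Property~\ref{i:lim}, hence the Cram\'er property. Our last result shows that it is much more restrictive.

\begin{theorem}[Full level-2 LDP]\label{thm:full}
Let the chain be irreducible and elliptic, and let $\beta$ be arbitrary. Then $(L_n)$ satisfies the full LDP if and only if $S$ is finite.
\end{theorem}

For elliptic reversible chains started from a point, both questions are therefore answered by the geometry alone. For a general chain, our level-1 criterion is the spectral one of Theorem~\ref{thm:main}, and we do not characterize the full level-2 LDP.

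\section{Rigidity of the SCGF}\label{sec:rigid}

In this section, we prove Theorem~\ref{thm:unstable} and the implication \ref{i:lim}$\Rightarrow$\ref{i:unif} of Theorem~\ref{thm:main}.

\subsection{Notations}

A \emph{word} is a finite sequence $w=w_1\ldots w_n$ of states, or \emph{letters}. Its length is $|w|=n$, its weight is $p(w)=\prod_{i<n}p(w_i,w_{i+1})$, and its empirical measure is $L[w]=\frac1n\sum_i\delta_{w_i}$. We write $\EE_\nu$ for the expectation when $X_1$ has law $\nu$.

For a class $C$, let $\Lambda_C(f)$ be defined as $\Lo(f)$, with $x$ restricted to $C$. A loop of positive weight stays in one class. Hence $\Lambda_C(f)$ depends only on $f|_C$, and $\Lo=\sup_C\Lambda_C$, with $\sup\emptyset=-\infty$. The functions $\Lambda_n$, $\Lambda_C$ and $\Lo$ are nondecreasing in $f$, and adding a constant to $f$ adds the same constant to them. They are nonpositive at $f=0$.

\begin{lemma}\label{lem:basic}
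Let $f\in\Bd$.
\begin{enumerate}
\item[(a)] If $\sum_lp_f^l(x,x)<\infty$ for one state $x$ of a class $C$, then $\Lambda_C(f)\leq0$.
\item[(b)] If $p_fu\leq u$ for some $u:S\to(0,\infty)$, then $\Lo(f)\leq0$.
\item[(c)] $\liminf_n\Lambda_n(f)\geq\Lo(f)$.
\item[(d)] For fixed $n$ and $M$, the function $\Lambda_n$ is continuous on $\Bd_M$ for pointwise convergence.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $p_f^l(y,y)>1$ for some $y\in C$. Going from $x$ to $y$, looping many times and coming back shows that $(p_f^n(x,x))_n$ is unbounded.

(b) We have $p_f^l(x,x)u(x)\leq p_f^lu(x)\leq u(x)$.

(c) Fix $x$ and $l$, and let $\PP(X_{t+1}=x)>0$. If $n=t+kl+r$ with $0\leq r<l$, then
$Z_n(f)\geq\PP(X_{t+1}=x)e^{-(t+l)\|f\|}p_f^l(x,x)^k$.

(d) This is dominated convergence.
\end{proof}

\subsection{Slicing trajectories at a finite set}

Let $K\subseteq S$ be finite. We measure the weight of the trajectories that avoid $K$ by $U^K_0(f)=1$ and
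\[
U^K_l(f)=\max_\nu\ \EE_\nu\big[e^{f(X_1)+\dots+f(X_l)};\ X_1,\ldots,X_l\notin K\big],\qquad l\geq1,
\]
where $\nu$ ranges over $\beta$ and the measures $p(x,\cdot)$, $x\in K$. This quantity does not depend on $f|_K$.

\begin{lemma}[Slicing]\label{lem:slice}
Let $k=|K|$ and $M>0$. There is $c=c(K,M)$ such that, for all $f\in\Bd_M$ and $n\geq1$,
\begin{equation}\label{eq:UZ}
U^K_n(f)\leq c\,Z_n(f).
\end{equation}
If moreover $\Lo(f)\leq0$, then
\begin{equation}\label{eq:slice}
Z_n(f)\leq c\,(n+1)^{2k+1}\max_{l_0+\dots+l_k\leq n}\ \prod_{i=0}^kU^K_{l_i}(f).
\end{equation}
\end{lemma}

\begin{proof}
The term $\nu=\beta$ in $U_n^K(f)$ is at most $Z_n(f)$. For $x\in K$, choose $t$ with $\PP(X_t=x)>0$. The term $\nu=p(x,\cdot)$, multiplied by $\PP(X_t=x)e^{-Mt}$, is at most $Z_{t+n}(f)\leq e^{Mt}Z_n(f)$. This proves \eqref{eq:UZ}.

Let $w$ be a word of length $n$. Let $x_1$ be its first letter in $K$, and let $v^1$ be the subword running from the first to the last occurrence of $x_1$. Repeat the operation on what follows $v^1$. This gives
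\[
w=\zeta^0v^1\zeta^1\ldots v^r\zeta^r,
\]
where $v^i$ begins and ends with $x_i\in K$, and the possibly empty words $\zeta^i$ avoid $K$. The $x_i$ are distinct, so $r\leq k$.

Fix $r$, the letters $x_i$ and the lengths of all the subwords. The number of such choices is at most a constant times $(n+1)^{2k+1}$. In the expression $\beta(w_1)p(w)e^{\sum_if(w_i)}$, bound by $1$ the probability factor that leads into each $v^i$. The sum over the subwords then factorizes. The sum over $\zeta^i$ is at most $U^K_{|\zeta^i|}(f)$. The sum over $v^i$ equals $p_f^{|v^i|-1}(x_i,x_i)e^{f(x_i)}$, which is at most $e^M$ because $\Lo(f)\leq0$. This proves \eqref{eq:slice}.
\end{proof}

\begin{corollary}\label{cor:max}
Let $e_K(f)=\limsup_l\frac1l\log U_l^K(f)$. For all $f\in\Bd$ and all finite $K$,
\[
\Lb(f)=\max\{\Lo(f),e_K(f)\}.
\]
\end{corollary}

\begin{proof}
The lower bound follows from Lemma~\ref{lem:basic}(c) and \eqref{eq:UZ}. If $\lambda$ exceeds the maximum, then $\Lo(f-\lambda)\leq0$ and the sequence $(U_l^K(f-\lambda))_l$ is bounded. By \eqref{eq:slice}, $Z_n(f-\lambda)$ grows at most polynomially.
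\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Let $\lambda=\Lb(f)$ and $\lambda'=\max\{\Lo(f),\lambda-\eta\}<\lambda$. By Corollary~\ref{cor:max}, $e_K(f)=\lambda$ for every finite $K$. Apply the same corollary to $f_D=f-\eta\one_D$. If $D$ is finite, the choice $K=D$ gives $\Lb(f_D)\geq\lambda$. If $S\setminus D$ is finite, the choice $K=S\setminus D$ gives $\Lb(f_D)\leq\lambda'$.

Fix $\lambda'<a<b<\lambda$. Finite sets and cofinite sets are both dense in the compact space $\{0,1\}^S$. By Lemma~\ref{lem:basic}(d), for each $N$, the two sets
\[
\{D:\Lambda_n(f_D)>b\text{ for some }n\geq N\},\qquad\{D:\Lambda_n(f_D)<a\text{ for some }n\geq N\}
\]
are therefore open and dense. By Baire's theorem, some $D$ belongs to all of them. Each $\Lambda_n$ is $1$-Lipschitz, so $(\Lambda_n(g))$ diverges whenever $\|g-f_D\|<(b-a)/2$. By Varadhan's lemma \cite[Theorem~4.3.1]{DZ}, $(A_ng)$ then satisfies no LDP.
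\end{proof}

\subsection{From convergence to a uniform bound}

\begin{proposition}\label{prop:unif}
In Theorem~\ref{thm:main}, Property~\ref{i:lim} implies Property~\ref{i:unif}.
\end{proposition}

Assume that Property~\ref{i:unif} fails for some $M_0$ and $\eps$. Then, for infinitely many $n$, there is $f\in\Bd_{M_0}$ with $\Lambda_n(f)>\Lo(f)+\eps$. Indeed, this is trivial if there is no class. Otherwise $\Lo$ is bounded below on $\Bd_{M_0}$, so finitely many values of $n$ can be absorbed in the constant $c$. Set
\[
\gamma=\eps/2,\qquad M=2M_0+\gamma,\qquad\mathcal H=\{h\in\Bd_M:\Lo(h)\leq-\gamma\}.
\]
Taking $h=f-\Lambda_n(f)+\gamma$, we see that
\begin{equation}\label{eq:humps}
\text{for infinitely many $n$, there is $h\in\mathcal H$ with $\Lambda_n(h)=\gamma$.}
\end{equation}
Here $h$ depends on $n$, and the task is to merge these functions into one observable. We need two lemmas. The first says that the gain in \eqref{eq:humps} can be collected outside any given finite set. The second says that an element of $\mathcal H$, placed far enough away, creates no profitable loop.

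\begin{lemma}[Escape]\label{lem:escape}
For every finite $K$ and every $N$, there are $h\in\mathcal H$ and $l\geq N$ such that $\Lambda_l(f)>\gamma/2$ for every $f\in\Bd_M$ that equals $h$ outside $K$.
\end{lemma}

\begin{lemma}[Grafting]\label{lem:graft}
Let $g\in\Bd_M$ equal $-M$ outside a finite set $K$, and assume that $\Lo(g)<0$. Every sufficiently large finite set $K'\supseteq K$ has the following property. If $h\in\mathcal H$, and $f$ equals $g$ on $K'$ and $h$ outside $K'$, then $\Lo(f)<0$.
\end{lemma}

We first deduce the proposition from these lemmas.

\begin{proof}[Proof of Proposition~\ref{prop:unif}]
We construct increasing finite sets $K_k$ and functions $g_k\in\Bd_M$ such that $g_k=-M$ outside $K_k$ and $\Lo(g_k)<0$. We start with $K_0=\emptyset$ and $g_0=-M$.

Suppose that $K_k$ and $g_k$ are given. Since $e_{K_k}(g_k)\leq-M$, Corollary~\ref{cor:max} provides $m_k\geq k$ with $\Lambda_{m_k}(g_k)<0$. Choose $K'_k\supseteq K_k$ as in Lemma~\ref{lem:graft}, containing the first $k$ states in some enumeration of $S$. By Lemma~\ref{lem:basic}(d), we may take it so large that
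\begin{equation}\label{eq:low}
f\in\Bd_M,\ f=g_k\text{ on }K'_k\quad\Longrightarrow\quad\Lambda_{m_k}(f)<0.
\end{equation}
Apply Lemma~\ref{lem:escape} to $K'_k$, obtaining $h\in\mathcal H$ and $n_k\geq k$. Let $f_k$ equal $g_k$ on $K'_k$ and $h$ elsewhere. Then $\Lambda_{n_k}(f_k)>\gamma/2$ and $\Lo(f_k)<0$. Using Lemma~\ref{lem:basic}(d) again, choose a finite set $K_{k+1}\supseteq K'_k$ such that
\begin{equation}\label{eq:high}
f\in\Bd_M,\ f=f_k\text{ on }K_{k+1}\quad\Longrightarrow\quad\Lambda_{n_k}(f)>\gamma/2.
\end{equation}
Let $g_{k+1}$ equal $f_k$ on $K_{k+1}$ and $-M$ elsewhere. Since $g_{k+1}\leq f_k$, we have $\Lo(g_{k+1})<0$, and the induction can continue.

The values fixed on $K_{k+1}$ are never modified later. Hence $(g_k)$ converges pointwise to some $f\in\Bd_M$ to which \eqref{eq:low} and \eqref{eq:high} apply for all $k$. The sequence $(\Lambda_n(f))$ diverges, so Property~\ref{i:lim} fails.
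\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:escape}]
Let $k=|K|$, and take $n$ large and $h$ as in \eqref{eq:humps}. By \eqref{eq:slice}, there are $l_0,\ldots,l_k$, of sum at most $n$, such that $\sum_i\log U^K_{l_i}(h)\geq3\gamma n/4$. Subtracting $\frac\gamma2\sum_il_i$, we find that one of them, say $l$, satisfies
\[
\log U^K_l(h)\geq\frac{\gamma l}2+\frac{\gamma n}{4(k+1)}.
\]
The left-hand side is at most $Ml$, so $l\geq N$ if $n$ is large. If $f\in\Bd_M$ equals $h$ outside $K$, then \eqref{eq:UZ} gives $Z_l(f)\geq U_l^K(h)/c$. This exceeds $e^{\gamma l/2}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graft}]
Fix $\eta\in(0,\gamma/2]$ with $\Lo(g)<-\eta$. We show that $\Lambda_C(f)\leq-\eta$ for every class $C$. Observe that $f\leq h$ outside $K$, so this is clear if $C$ does not meet $K$. Only finitely many classes meet $K$, and it suffices to treat one of them.

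For $\varphi\in\Bd$, define a matrix indexed by $x,y\in K\cap C$ by
\[
H_\varphi(x,y)=\sum_{l\geq1}e^{\eta l}\sum_{x_1,\ldots,x_{l-1}\notin K}p_\varphi(x,x_1)p_\varphi(x_1,x_2)\cdots p_\varphi(x_{l-1},y).
\]
Cutting loops at their visits to $K$ gives the identity, in $[0,\infty]$,
\begin{equation}\label{eq:green}
\sum_{l\geq0}e^{\eta l}p_\varphi^l(x,x)=\sum_{m\geq0}H_\varphi^m(x,x),\qquad x\in K\cap C.
\end{equation}
For $\varphi=g$, the left-hand side is finite. Since $H_g$ is irreducible, its entries are finite and its spectral radius is less than $1$. By continuity, there is $\delta>0$ such that the matrix with entries $H_g(x,y)+\delta$ also has spectral radius less than $1$. By \eqref{eq:green} and Lemma~\ref{lem:basic}(a) applied to $f+\eta$, it remains to show that $H_f(x,y)\leq H_g(x,y)+\delta$ when $K'$ is large, uniformly in $h\in\mathcal H$.

Paths that stay in $K'$ have the same weight for $f$ and for $g$. We split the other paths according to their number $l$ of steps.

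Fix a path from $y$ to $x$ with $a\geq1$ steps and probability $b>0$. Since $h\in\mathcal H$,
\[
be^{-Ma}\,p_h^l(x,y)\leq p_h^{l+a}(x,x)\leq e^{-\gamma l}.
\]
We have $f\leq h$ outside $K$, and $f(x)\leq h(x)+2M$. So the paths with $l>T$ contribute at most $b^{-1}e^{M(a+2)}\sum_{l>T}e^{-\gamma l/2}$. This is at most $\delta/2$ for a suitable $T$, which depends neither on $h$ nor on $K'$.

The paths with $l\leq T$ that leave $K'$ contribute at most $Te^{(M+\eta)T}$ times the probability that the chain started at $x$ leaves $K'$ within $T$ steps. This is at most $\delta/2$ when $K'$ is large enough.
\end{proof}

\section{Identification of the rate function}\label{sec:rate}

The SCGF of an observable determines only the convex envelope of its rate function. To recover $I_f$ itself, we use the SCGFs of other observables, which penalize suitably chosen classes.

\begin{proposition}\label{prop:rate}
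In Theorem~\ref{thm:main}, Property~\ref{i:loop} implies Property~\ref{i:rate}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Varadhan's lemma gives \ref{i:ldp}$\Rightarrow$\ref{i:lim}. Proposition~\ref{prop:unif} gives \ref{i:lim}$\Rightarrow$\ref{i:unif}, and Lemma~\ref{lem:basic}(c) gives \ref{i:unif}$\Rightarrow$\ref{i:loop}. Proposition~\ref{prop:rate} gives \ref{i:loop}$\Rightarrow$\ref{i:rate}, and \ref{i:rate}$\Rightarrow$\ref{i:ldp} is obvious.
\end{proof}

We need one half of the usual variational formula.

\begin{lemma}\label{lem:var}
For every class $C$ and every $g\in\Bd$,
\[
\Lambda_C(g)\leq\sup\{\langle\mu,g\rangle-J(\mu):\mu\in\mathcal P(S),\ \mu(C)=1\}.
\]
\end{lemma}

\begin{proof}
Let $x\in C$ and $l\geq1$ satisfy $p_g^l(x,x)>0$. Let $Q$ be the probability measure on loops $w_1\ldots w_{l+1}$ from $x$ to $x$ that is proportional to $p(w)e^{g(w_1)+\dots+g(w_l)}$. Let $\mu$ be the $Q$-expectation of $L[w_1\ldots w_l]$. It is carried by $C$.

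Let $V=\log(u/pu)$, with $u$ as in the definition of $J$. Since $p_Vu=u$, Lemma~\ref{lem:basic}(b) gives $p_V^l(x,x)\leq1$. By Jensen's inequality,
\[
0\geq\log p_V^l(x,x)=\log p_g^l(x,x)+\log\EE_Q\big[e^{\sum_{i\leq l}(V-g)(w_i)}\big]\geq\log p_g^l(x,x)+l\langle\mu,V-g\rangle.
\]
Taking the supremum over $u$ yields $\frac1l\log p_g^l(x,x)\leq\langle\mu,g\rangle-J(\mu)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Let $f:S\to\R^d$ be bounded. The function $I_f$ is lower semicontinuous and infinite outside a compact set, hence good. The LDP lower bound follows from Theorem~\ref{thm:weak}, because $\mu\mapsto\langle\mu,f\rangle$ is continuous. As $(A_nf)$ is bounded, the upper bound follows from the local estimate
\begin{equation}\label{eq:local}
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\PP(|A_nf-a|<\delta)\leq-c,\qquad a\in\R^d,\quad0\leq c<I_f(a).
\end{equation}
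Fix $a$ and $c$. Replacing $f$ by $f-a$, we assume that $a=0$.

\emph{Step 1: one tilt for each ordered family.} By \eqref{eq:If} and since $I\geq0$, there is $M$ such that $I(\mu)+M|\langle\mu,f\rangle|\geq c$ for all $\mu$. Let $\Gamma$ be a nonempty finite ordered family of classes, and let $\mathcal D$ be the set of measures carried by its union for which $J$ is finite. This set is convex, it is nonempty by Lemma~\ref{lem:var}, and $I=J$ on it. Hence
\[
\inf_{\mu\in\mathcal D}\ \max_{|\theta|\leq M}\big(J(\mu)-\langle\mu,\theta\cdot f\rangle\big)\geq c.
\]
The expression is convex in $\mu$, and affine and continuous in $\theta$, which ranges over a compact ball. By the minimax theorem \cite{Fan}, the infimum and the maximum can be exchanged. Lemma~\ref{lem:var} then provides $\theta_\Gamma$, with $|\theta_\Gamma|\leq M$, such that $\Lambda_C(\theta_\Gamma\cdot f)\leq-c$ for all $C\in\Gamma$.

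\emph{Step 2: finitely many tilts suffice.} Let $\eps>0$. Choose a finite subset $\Theta$ of the ball such that every $\theta'$ in the ball satisfies $\|(\theta'-\theta)\cdot f\|\leq\eps$ for some $\theta\in\Theta$. For $\theta\in\Theta$, let $S_\theta$ be obtained from $S$ by removing the classes $C$ with $\Lambda_C(\theta\cdot f)>-c+\eps$. The classes visited by $X_1,\ldots,X_n$ almost surely form a finite ordered family, possibly empty. By Step 1, there is thus $\theta\in\Theta$ such that $X_1,\ldots,X_n\in S_\theta$.

\emph{Step 3: penalization.} Let $g_\theta$ equal $\theta\cdot f$ on $S_\theta$ and $-c$ elsewhere. Each class is contained in $S_\theta$ or disjoint from it, so $\Lo(g_\theta)\leq-c+\eps$. If $|A_nf|<\delta$ and $X_1,\ldots,X_n\in S_\theta$, then $A_ng_\theta\geq-M\delta$. Therefore
\[
\PP(|A_nf|<\delta)\leq e^{nM\delta}\sum_{\theta\in\Theta}Z_n(g_\theta).
\]
By Property~\ref{i:loop}, the exponential rate of the right-hand side is at most $M\delta-c+\eps$. Letting $\delta\to0$ and $\eps\to0$ proves \eqref{eq:local}.
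\end{proof}

\section{Reversible chains and volume growth}\label{sec:growth}

In this section, the chain is irreducible and reversible with respect to $\pi$. The necessity part of Theorem~\ref{thm:growth} holds without ellipticity, in the following form. Call $(x,y)$ a \emph{$\kappa$-edge} if $p(x,y)\geq\kappa$ and $p(y,x)\geq\kappa$. Let $B_\kappa(o,n)$ be the finite set of states joined to $o$ by at most $n$ such edges.

\begin{proposition}\label{prop:nec}
Let $\beta$ be arbitrary. If the Cram\'er property holds, then for all $o\in S$ and $\kappa>0$,
\[
\lim_{n\to\infty}\frac1n\log\pi(B_\kappa(o,n))=0.
\]
\end{proposition}

\begin{lemma}\label{lem:suff}
For all $f\in\Bd$, $x\in S$, $n\geq1$ and $B\subseteq S$,
\[
\sum_{y\in B}p_f^n(x,y)\leq e^{\|f\|}\,e^{n\Lo(f)}\sqrt{\pi(B)/\pi(x)}.
\]
\end{lemma}

\begin{proof}
The kernel $p_f$ is reversible with respect to $\pi_f=e^{-f}\pi$. Hence
\[
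\sum_yp_f^n(x,y)^2\frac{\pi_f(x)}{\pi_f(y)}=p_f^{2n}(x,x)\leq e^{2n\Lo(f)},
\]
and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Necessity is Proposition~\ref{prop:nec}, applied with the ellipticity constant $\kappa$. For sufficiency, use Lemma~\ref{lem:suff} with $B=B(x,n)$ for each of the finitely many $x$ charged by $\beta$. This gives $\Lb(f)\leq\Lo(f)$, and Lemma~\ref{lem:basic}(c) yields Property~\ref{i:loop}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
Here $\pi$ is the counting measure. The operator $p_f$ is self-adjoint on $\ell^2(\pi_f)$, which is $\ell^2(G)$ with an equivalent norm. The spectral measure of $\one_{\{x\}}$ has moments proportional to $p_f^n(x,x)$, and these vectors span a dense subspace. So the spectral radius on $\ell^2(G)$ is $e^{\Lo(f)}$.

The spectral radius on $\ell^\infty(G)$ is $\lim_n\|p_f^n1\|^{1/n}$, which is at least $e^{\Lb(f)}\geq e^{\Lo(f)}$. This gives (c)$\Rightarrow$(b). All balls of radius $n$ have the same size, so Lemma~\ref{lem:suff} gives (a)$\Rightarrow$(c). Proposition~\ref{prop:nec} gives (b)$\Rightarrow$(a).
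\end{proof}

We turn to Proposition~\ref{prop:nec}. We build an observable whose ground state $u$ spreads along geodesics from $o$, and is therefore very small at most points of a large ball. We then compare $u$ with the Lyapunov function $w\geq1$ of Remark~\ref{rem:lyap}. A logarithmic energy estimate, in the spirit of Moser \cite{Mos}, shows that $w/u$ can only vary slowly.

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
Fix $\eps\in(0,1/2]$ and $n\geq1$, and let $B=B_\kappa(o,n)$.

\emph{Step 1: the observable.} Let $Y$ be a random point of $B$ with law $\pi(\cdot)/\pi(B)$. Join $o$ to $Y$ by a self-avoiding path $\xi$ made of at most $n$ $\kappa$-edges. Let $m_0(x)$ be the probability that $\xi$ visits $x$, and set
\[
m=\sum_{j\geq0}2^{-j}m_0p^j,\qquad\varphi=m/\pi,\qquad u=\sqrt\varphi.
\]
We have $m\geq m_0$ and $m_0(o)=1$. By irreducibility $u>0$, and
\begin{equation}\label{eq:mass}
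\sum_x\pi(x)u(x)^2=m(S)\leq2(n+1).
\end{equation}
By reversibility, $\varphi=m_0/\pi+\frac12p\varphi$. Hence $p\varphi\leq2\varphi$, and $pu\leq\sqrt2\,u$ by Jensen's inequality. Define
\[
f=-\log\Big(\frac{pu}u+\eps\Big).
\]
Then $\|f\|\leq M:=\log(1/\eps)$. Moreover $p_fu\leq u$, so $\Lo(f)\leq0$ by Lemma~\ref{lem:basic}(b).

\emph{Step 2: the Lyapunov function.} By Remark~\ref{rem:lyap}, there is $w\geq1$ such that
\begin{equation}\label{eq:w}
pw\leq e^\eps\Big(\frac{pu}u+\eps\Big)w,
\end{equation}
with $\langle\beta,w\rangle$ bounded \emph{independently of $n$}. Inequality \eqref{eq:w} implies $p(x,y)w(y)\leq4w(x)$. Since every state is reachable from $\beta$, the function $w$ is finite everywhere, and $w(o)\leq c_\eps$ for some $c_\eps$ independent of $n$.

\emph{Step 3: the energy estimate.} Let $\psi=\log(w/u)$, and consider the symmetric weights
\[
k(x,y)=\pi(x)p(x,y)u(x)u(y).
\]
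Their sum is at most $m(S)$, because $p$ is a contraction of $\ell^2(\pi)$. Multiplying \eqref{eq:w} by $\pi u^2/w$ and summing over $S$ gives
\[
\sum_{x,y}k(x,y)e^{\psi(y)-\psi(x)}\leq e^\eps\Big(\sum_{x,y}k(x,y)+\eps\,m(S)\Big).
\]
By symmetry, the exponential on the left can be replaced by $\cosh(\psi(y)-\psi(x))$. We now use $\cosh t\geq1+t^2/2$, $e^\eps-1\leq2\eps$ and \eqref{eq:mass} to obtain
\begin{equation}\label{eq:energy}
\sum_{x,y}k(x,y)\big(\psi(y)-\psi(x)\big)^2\leq16\,\eps(n+1).
\end{equation}

\emph{Step 4: integration along $\xi$.} If $(x,y)$ is a $\kappa$-edge, then $\varphi(y)\geq\frac12p\varphi(y)\geq\frac\kappa2\varphi(x)$. Hence $k(x,y)\geq\kappa'm_0(x)$, where $\kappa'=\kappa^{3/2}/\sqrt2$. The path $\xi$ uses the edge $(x,y)$ with probability at most $m_0(x)$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality,
\[
\EE[\psi(Y)]-\psi(o)\leq\Big(n\,\EE\sum_{(x,y)\in\xi}(\psi(y)-\psi(x))^2\Big)^{1/2}\leq4(n+1)\sqrt{\eps/\kappa'}.
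\]
Since $\varphi(o)\geq1/\pi(o)$, we have $\psi(o)\leq\log c_\eps+\frac12\log\pi(o)$. Since $w\geq1$, Jensen's inequality gives
\[
\EE[\psi(Y)]\geq-\frac12\log\EE[\varphi(Y)]=\frac12\log\frac{\pi(B)}{m(B)}\geq\frac12\log\frac{\pi(B)}{2(n+1)}.
\]
Combining these three bounds, we get $\limsup_n\frac1n\log\pi(B_\kappa(o,n))\leq8\sqrt{\eps/\kappa'}$. As $\eps$ is arbitrary and $\pi(B)\geq\pi(o)$, the proof is complete.
\end{proof}

\begin{remark}
Corollary~\ref{cor:group} has a consequence in harmonic analysis. Let $G$ be finitely generated and of exponential growth. Choose $f$ for which (c) fails, and $\lambda$ strictly between the two spectral radii. Then $\lambda-p_f$ is a band matrix that is invertible on $\ell^2(G)$, and its inverse $\sum_n\lambda^{-n-1}p_f^n$ has unbounded row sums. On the other hand, if $G$ is amenable and rigidly symmetric,\footnote{This means that the projective tensor product of $\ell^1(G)$ with any $C^*$-algebra is a symmetric Banach $*$-algebra.} the inverse of such a matrix is dominated by the convolution with an $\ell^1$ function \cite{FGL}. Symmetry of $\ell^1(G)$ implies amenability \cite{SW}. Hence every finitely generated rigidly symmetric group has subexponential growth.
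\end{remark}

\section{The full level-2 LDP for elliptic chains}\label{sec:full}

If $S$ is finite, then $\mathcal P(S)$ is compact and the LDP of Theorem~\ref{thm:weak} is full. From now on, $S$ is infinite and the chain is irreducible and elliptic, with constant $\kappa$. Let
\[
\Phi=\min\{I,\log(2/\kappa)\}.
\]

\begin{proposition}\label{prop:set}
There is a set $F\subseteq\mathcal P(S)$, without accumulation points in $\mathcal P(S)$, such that
\begin{equation}\label{eq:excess}
\limsup_{n\to\infty}\frac1n\log\EE\big[e^{n\Phi(L_n)};\ L_n\in F\big]>0.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Suppose that the full LDP holds. By uniqueness, its rate function is $I$. Every subset of $F$ is closed. For $\eta>0$, apply the upper bound to the finitely many nonempty sets $F\cap\{k\eta\leq\Phi<(k+1)\eta\}$, on which $I\geq k\eta$. This shows that the left-hand side of \eqref{eq:excess} is at most $\eta$. Letting $\eta\to0$ gives a contradiction.
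\end{proof}

To prove Proposition~\ref{prop:set}, we exhibit exponentially many Doob transforms of $p$ that can be told apart from a single trajectory.\footnote{The resulting sum is a Shtarkov sum, in the terminology of universal coding \cite{Sht}.}

\begin{proof}[Proof of Proposition~\ref{prop:set}]
The transition graph is infinite, connected and locally finite, so it contains a geodesic ray starting from a state charged by $\beta$. Label this ray $0,1,2,\ldots$, so that $p(i,j)=0$ when $|i-j|\geq2$. The $j$-th \emph{window} consists of the sites $a_j=4j$, $b_j=4j+1$ and $c_j=4j+2$. The sites $4j+3$ are called \emph{gates}.

\emph{Step 1: Doob transforms.} Let $T\geq\max\{3,2/\kappa\}$ be an integer, and let $t=(t_j)$ be a sequence in $[1,2]$. Set $u(a_j)=t_j$ and $u(b_j)=u(c_j)=1$. Set $u=1/T$ on the gates and $u=0$ off the ray. On the ray we have $\kappa\leq pu\leq2$, and
\[
q_t(i,j)=\frac{p(i,j)u(j)}{pu(i)}
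\]
is a stochastic kernel. It moves to a given neighbouring window site with probability at least $\kappa/2$. It moves from a window to an adjacent gate with probability between $\kappa/(2T)$ and $1/(\kappa T)$.

Let $w$ be a word on the ray, of length $n$, starting at $0$. Using $u+\delta$ in the definition of $J$ and letting $\delta\to0$, we get $\Phi(L[w])\geq\langle L[w],\log(u/pu)\rangle$. Therefore
\begin{equation}\label{eq:doob}
p(w)\,e^{n\Phi(L[w])}\geq q_t(w)\frac{u(w_1)}{pu(w_n)}\geq\frac12\,q_t(w).
\end{equation}

\emph{Step 2: crossing one window.} Let $N\geq1$. A \emph{crossing of type $s$} of the $j$-th window is a path from $a_j$ to $a_{j+1}$, with at most $3T$ steps, that has two properties:
\begin{enumerate}
\item[(i)] it stays in the window for at least $T$ steps, and once it leaves the window, it goes to the gate $4j+3$ and at the next step to $a_{j+1}$;
\item[(ii)] the numbers $n_a$ and $n_c$ of jumps $b_j\to a_j$ and $b_j\to c_j$ among its first $T$ steps satisfy $n_c>0$ and
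\[
\Big|\frac{n_a\,p(b_j,c_j)}{n_c\,p(b_j,a_j)}-s\Big|<\frac1{2N}.
\]
\end{enumerate}
We claim that there is $c>0$, depending only on $\kappa$, with the following property. If $T$ is large enough in terms of $N$ and $\kappa$, then for all $j$ and $t$, the $q_t$-chain started at $a_j$ performs a crossing of type $t_j$ with probability at least $c$.

From any site of the window, the chain stays there for $T$ steps with probability at least $(1-1/(\kappa T))^T\geq c_1:=e^{-2/\kappa}$. From any site of the window, it also makes a jump from $b_j$ to $\{a_j,c_j\}$ within two steps with probability at least $\kappa^2/4$. So the probability that it stays for $T$ steps and that $n_a+n_c<\kappa^2T/16$ tends to $0$ as $T\to\infty$. The successive jumps from $b_j$ to $\{a_j,c_j\}$ are independent, and their odds $t_jp(b_j,a_j)/p(b_j,c_j)$ lie in $[\kappa,2/\kappa]$. The strong law of large numbers holds uniformly over this range. Hence, for large $T$, the chain stays for $T$ steps and satisfies (ii) with $s=t_j$ with probability at least $c_1/2$.

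Now let $r\in[0,T)$ be a multiple of $3$. Given the first $T$ steps, the probability of staying $r$ more steps and then going straight to $a_{j+1}$ is at least $c_1(\kappa/2)^4/T$. These events are disjoint, since the exit time belongs to $\{T+r+1,T+r+2,T+r+3\}$, and there are at least $T/3$ of them. The claim follows, with $c=c_1^2(\kappa/2)^4/6$.

\emph{Step 3: conclusion.} Fix $N\geq2/c$, and then $T$ as in Step 2. Let $m\geq1$. Consider the $N^m$ sequences $t$ with $t_0,\ldots,t_{m-1}\in\{1+i/N:1\leq i\leq N\}$ and $t_j=1$ for $j\geq m$. Let $W_{m,t}$ be the set of words made of successive crossings of the first $m$ windows, of types $t_0,\ldots,t_{m-1}$. For fixed $m$, these sets are disjoint by (ii), and $\sum_{w\in W_{m,t}}q_t(w)\geq c^m$ by the Markov property. Writing $W_m$ for their union, we deduce from \eqref{eq:doob} that
\[
\sum_{w\in W_m}\beta(0)\,p(w)\,e^{|w|\Phi(L[w])}\geq\frac{\beta(0)}2(cN)^m\geq\frac{\beta(0)}2\,2^m.
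\]
Let $F=\{L[w]:w\in\bigcup_mW_m\}$. Words of $W_m$ have length between $mT$ and $3mT+1$. For one such length $n$, the expectation in \eqref{eq:excess} is thus at least $\beta(0)2^m/(6mT)$. This proves \eqref{eq:excess}.

Finally, each $W_m$ is finite, and all atoms of $L[w]$ are at most $3/m$ when $w\in W_m$. An accumulation point of $F$ would be a probability measure on $S$ without atoms, which is impossible.
\end{proof}

\appendix
\section{Examples and counterexamples}\label{sec:ex}

\begin{example}[Graphs and groups]
Consider simple random walks started from a point. The Cram\'er property holds on $\mathbb Z^d$, on any connected infinite subgraph of $\mathbb Z^d$, and on Grigorchuk's groups of intermediate growth \cite{Gri}. By Theorem~\ref{thm:full}, the level-2 LDP is full in none of these cases. The Cram\'er property fails on the lamplighter group $\mathbb Z_2\wr\mathbb Z$, although this group is amenable. It also fails on the graph obtained by attaching a binary tree of depth $n$ to each site $n$ of a half-line, although the walk is recurrent.
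\end{example}

\begin{example}[Biased walk]
On $\{0,1,2,\ldots\}$, let the chain jump to the right with probability $\rho\in(0,1)$ and to the left otherwise, holding at $0$ instead of jumping left. Then $\pi(x)=(\rho/(1-\rho))^x$. From any starting point, the Cram\'er property holds if and only if $\rho\leq1/2$.
\end{example}

\begin{example}[A nonconvex rate function]
Let $S=\{0,1,2,\ldots\}$ and $\beta=\delta_0$, and let $p(0,k)=2^{-k}$ and $p(k,k)=1$ for $k\geq1$. Then $\Lambda_n(f)\to\sup_{k\geq1}f(k)=\Lo(f)$, so the Cram\'er property holds, without irreducibility or exponential tightness. The rate function $I_f$ vanishes on the closure of $\{f(k):k\geq1\}$, which can be any nonempty compact set, and it is infinite elsewhere. In particular, the limit in $\delta$ cannot be omitted from \eqref{eq:If}.
\end{example}

\begin{example}[A nonreversible chain]
Let $p(x,\cdot)=\rho\delta_{x+1}+(1-\rho)\delta_0$ on $\{0,1,2,\ldots\}$, with $\rho\in(0,1)$. The full level-2 LDP holds for $\beta=\delta_0$ and fails for $\beta=\delta_1$; see \cite[Example~10.3]{dA} and \cite[Appendix~D]{Dau}. The Cram\'er property holds in both cases. Indeed, for $x\in\{0,1\}$, the chain reaches $x$ from anywhere in two steps with probability at least $\rho(1-\rho)$. Hence $\rho(1-\rho)e^{-2\|f\|}Z_n(f)\leq p_f^{n+2}(x,x)$ when $\beta=\delta_x$.
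\end{example}

\begin{example}[Observables of pairs]
Theorem~\ref{thm:growth} does not extend to functions of two consecutive states. Let the chain be irreducible and elliptic on an infinite set, let $\beta=\delta_o$, and let $|x|$ be the graph distance from $o$ to $x$. For the chain $((X_n,X_{n+1}))_n$, the observable $f(x,y)=t(|y|-|x|)$ is bounded and sums to zero along loops, so $\Lo(f)\leq0$. Following a geodesic ray gives $\Lb(f)\geq t+\log\kappa$, which is positive for large $t$. By Theorem~\ref{thm:unstable}, observables arbitrarily close to $f$ satisfy no LDP.
\end{example}

\begin{thebibliography}{99}
\bibitem{BHK} F. Bauer, B. Hua, M. Keller, On the $l^p$ spectrum of Laplacians on graphs, Adv. Math. 248 (2013).
\bibitem{BJV} J. R. Baxter, N. C. Jain, S. R. S. Varadhan, Some familiar examples for which the large deviation principle does not hold, Comm. Pure Appl. Math. 44 (1991), 911--923.
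\bibitem{BD} W. Bryc, A. Dembo, Large deviations and strong mixing, Ann. Inst. H. Poincar\'e Probab. Statist. 32 (1996), 549--569.
\bibitem{Dau} L. Daures, Large deviations for possibly reducible Markov chains on discrete state spaces, arXiv:2507.11166.
\bibitem{Dau2} L. Daures, Large deviations for non-irreducible Markov chains on Euclidean spaces, arXiv:2604.21663.
\bibitem{dA} A. de Acosta, Large Deviations for Markov Chains, Cambridge University Press, 2022.
\bibitem{dAN} A. de Acosta, P. Ney, Large deviation lower bounds for arbitrary additive functionals of a Markov chain, Ann. Probab. 26 (1998), 1660--1682.
\bibitem{DZ} A. Dembo, O. Zeitouni, Large Deviations Techniques and Applications, 2nd ed., Springer, 1998.
\bibitem{Din} I. H. Dinwoodie, Identifying a large deviation rate function, Ann. Probab. 21 (1993).
\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I and III, Comm. Pure Appl. Math. 28 (1975) and 29 (1976).
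\bibitem{Fan} K. Fan, Minimax theorems, Proc. Nat. Acad. Sci. USA 39 (1953).
\bibitem{Fat} J.-L. Fatras, Large deviation principle for the empirical measures of simple random walks on $\overline{\mathbb Z}$, arXiv:2605.26804.
\bibitem{FGL} G. Fendler, K. Gr\"ochenig, M. Leinert, Convolution-dominated operators on discrete groups, Integral Equations Operator Theory 61 (2008).
\bibitem{Gri} R. I. Grigorchuk, Degrees of growth of finitely generated groups and the theory of invariant means, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984).
\bibitem{JW} Y. Jiang, L. Wu, Large deviations for empirical measures of not necessarily irreducible countable Markov chains with arbitrary initial measures, Acta Math. Sin. (Engl. Ser.) 21 (2005).
\bibitem{Kes} H. Kesten, Full Banach mean values on countable groups, Math. Scand. 7 (1959).
\bibitem{LW} W. Liu, L. Wu, Identification of the rate function for large deviations of an irreducible Markov chain, Electron. Commun. Probab. 14 (2009), 540--551.
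\bibitem{Mos} J. Moser, On Harnack's theorem for elliptic differential equations, Comm. Pure Appl. Math. 14 (1961).
\bibitem{NN} P. Ney, E. Nummelin, Markov additive processes II. Large deviations, Ann. Probab. 15 (1987).
\bibitem{SW} E. Samei, M. Wiersma, Quasi-Hermitian locally compact groups are amenable, Adv. Math. 359 (2020).
\bibitem{Sht} Yu. M. Shtarkov, Universal sequential coding of single messages, Probl. Inf. Transm. 23 (1987).
\bibitem{Stu} K.-T. Sturm, On the $L^p$-spectrum of uniformly elliptic operators on Riemannian manifolds, J. Funct. Anal. 118 (1993).
\bibitem{VJ} D. Vere-Jones, Ergodic properties of nonnegative matrices I, Pacific J. Math. 22 (1967).
\end{thebibliography}

\end{document}
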